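\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[1]
\numberwithin{equation}{section}
\DeclareMathOperator{\Rep}{Re}
\DeclareMathOperator{\Imp}{Im}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\Res}{Res}
\theoremstyle{plain}
\newtheorem*{Thm}{Theorem}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}

\title[A functional relation for zeta functions of root systems]
{A functional relation for zeta functions of root systems
and hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Onodera proved a relation among Tornheim's double zeta functions in which
all three variables are complex. We extend it from the root system $A_2$
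to every root system and every parabolic subsystem, and more generally to
twisted lattice sums of any rational central hyperplane arrangement.
The terms of the relation are Mellin--Barnes integrals of Hurwitz zeta
functions and zeta functions of lower rank. This removes the integrality
assumption on the exponents from Szenes' residue formula and from the
functional relations of Komori, Matsumoto and Tsumura. We give explicit
forms for type $A_r$ and for Mordell--Tornheim sums of any depth.
\end{abstract}

\maketitle

\section{Introduction}
Let $\Lambda$ be a lattice in a real vector space $V$ of dimension $r$.
Let $\alpha_1,\dots,\alpha_n$ be non-zero linear forms which are integral
on $\Lambda$ and span $V^*$. For $s\in\Cb^n$ put
\[
g_j(w)=\begin{cases}
w^{-s_j}&(\Rep w>0),\\
c_j(-w)^{-s_j}&(\Rep w<0),\\
0&(w=0),
\end{cases}
\qquad f(z)=\prod_{j=1}^n g_j(\alpha_j(z)).
\]
The powers are principal, and the weights $c_j$ are arbitrary entire
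functions of $s$. For $y\in V^*$ and $\Rep s_j>1$ we consider
\[
Z(s)=\sum_{\lambda\in\Lambda}f(\lambda)e(y(\lambda)),
\qquad e(x)=e^{2\pi ix}.
\]

In the main example, $\Lambda$ is the weight lattice of a root system
$\Delta$ and the $\alpha_j$ are the positive coroots. If all $c_j$ vanish,
$Z$ is the zeta function of $\Delta$. For $A_2$ and $y=0$ this is
Tornheim's function $\zeta(s,t;u)=\sum_{k,l\ge1}k^{-s}l^{-t}(k+l)^{-u}$.
More generally, let $I$ be a set of simple coroots. Take $c_j=0$ when
$\alpha_j$ lies in the span of $I$, and $c_j=e^{-\pi is_j}$ otherwise.
Then $Z$ is the Weyl-symmetric combination $S(s,y;I;\Delta)$ of zeta
functions introduced by Komori, Matsumoto and Tsumura \cite{KMT3}.

Tsumura \cite{Ts} and Nakamura \cite{Na} evaluated such a combination for
$A_2$ when two of the three variables are integers. Onodera \cite{On}
removed this assumption by proving
\begin{equation}\label{eq:On}
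\zeta(s,t;u)+\cos(\pi t)\zeta(t,u;s)+\cos(\pi s)\zeta(u,s;t)
=A(s,t;u)+A(t,s;u)
\end{equation}
on $\Cb^3$. Here $A(s,t;u)$ is the meromorphic continuation of
\begin{equation}\label{eq:OnA}
\frac{\sin(\pi s)}{2\pi i}\int\cot\frac{\pi(s-\eta)}2\,
\frac{\Gamma(t+\eta)\Gamma(-\eta)}{\Gamma(t)}
\zeta(s-\eta)\zeta(t+u+\eta)\,d\eta,
\end{equation}
taken over a vertical line with
$\max\{\Rep s,-\Rep t,1-\Rep(t+u)\}<\Rep\eta<0$. Because of the sine
factor, the integral reduces to a finite sum when $s$ is an integer.

In higher rank, the corresponding evaluations require integer exponents.
Szenes' residue formula \cite{Sz} (see also \cite{BV}) treats any rational
arrangement when $f$ is a rational function. Komori, Matsumoto and Tsumura
\cite[Theorem 2.3]{KMTP} evaluate $S(s,y;I;\Delta)$ for every $I$ when the
exponents outside the span of $I$ are positive integers. Zhao and Zhou
\cite{ZZ} reduce signed cyclic sums of Mordell--Tornheim values of any depth.
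For complex exponents there are Mellin--Barnes representations of single
series \cite{Ma}, an integral over a cube for $S$ \cite{KMT3,Au}, and the
shuffle relations of \cite{KS}. To our knowledge, \eqref{eq:On} has not
been extended beyond $A_2$. We extend it to all the sums $Z(s)$.

Fix a non-zero intersection $U$ of some of the hyperplanes $\ker\alpha_j$;
we allow $U=V$. For $S(s,y;I;\Delta)$ one takes the common kernel of $I$.
Put $d=\dim U$ and $P=\{j:\alpha_j|_U\ne0\}$. We need three groups of
definitions.

\emph{Bases.}
A set $B\subset P$ is a \emph{basis} if the $z_b=\alpha_b(z)$, $b\in B$, are
coordinates on $U$. For $j\in P$ write $\alpha_j(z)=\sum_b\gamma_{jb}z_b$,
and let $\beta(j)$ be the least $b$ with $\gamma_{jb}\ne0$. Fix $\phi\in U^*$
whose coefficients $\phi_b$ in every basis are non-zero. Let $\Theta_B$ be
the finite set of $\theta\in(\Rb/\Zb)^B$ such that
$y-\sum_b\theta_b\alpha_b$ is integral on $\Lambda\cap U$. Following
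\cite{KMTP}, we represent $\theta_b$ in $[0,1)$ if $\phi_b>0$ and in $(0,1]$
if $\phi_b<0$. Each $\theta\in\Theta_B$ defines a character of $\Lambda+U$:
\[
\chi_\theta(\mu)=e\Bigl(y(\lambda)-\sum_{b\in B}\theta_b\alpha_b(\lambda)\Bigr),
\qquad\lambda\in\Lambda\cap(\mu+U).
\]

\emph{Faces.}
A \emph{face} $F$ is a non-empty subset of $V$ obtained by prescribing the
sign ($+$, $-$ or $0$) of every $\alpha_j$. Put $E=\{j:\alpha_j|_F=0\}$ and
$Q=P\setminus E$. Let $c_F$ be the product of the $c_j$ with $\alpha_j<0$ on
$F$. We call $(F,B)$ \emph{admissible} if
\[
B\subset E\subset P\quad\text{and}\quad\beta(j)\le j\ \text{ for all }j\in E.
\]
The last condition says that $B$ contains no broken circuit of $E$. Let
$\kappa_j$ be the sign of $\gamma_{j\beta(j)}$ if $j\in E$, and the sign of
$\alpha_j$ on $F$ otherwise. The series
\[
\zeta_F(s,\theta)=\sum_{\mu\in F\cap(\Lambda+U)}\chi_\theta(\mu)
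\prod_{j\notin E}|\alpha_j(\mu)|^{-s_j}
\]
has rank $\dim F\le r-d$. It equals $1$ if $U=V$.

\emph{Beta functions.}
Partition $P$ into as many non-empty \emph{blocks} $P_1,\dots,P_q$ as
possible so that $U^*$ is the direct sum of their spans. Let
$U=\bigoplus U_\nu$ be the dual decomposition. Let $D$ be a component of
$U\setminus\bigcup_{j\in P}\ker\alpha_j$, and let $\delta_j$ be the sign of
$\alpha_j$ on $D$. For $u\in\Cb^P$ with
\begin{equation}\label{eq:block}
\sum_{j\in P_\nu}u_j=\dim U_\nu\qquad(1\le\nu\le q),
\end{equation}
put $\Bc_D(u)=(\log2)^{-q}\int\prod_{j\in P}|\alpha_j(t)|^{-u_j}dt$.
The integral is over the $t\in D$ whose components in the $U_\nu$ have norm
between $1$ and $2$, and $dt$ gives $\Lambda\cap U$ covolume one.
By homogeneity the choice of norms is irrelevant. Finally, put
$\theta_b^D=\theta_b$ if $\delta_b=1$ and $\theta_b^D=1-\theta_b$ if
$\delta_b=-1$. We write $\zeta(w,x)$ for the Hurwitz zeta function, with
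$\zeta(w,0)=\zeta(w)$.

\begin{Thm}
$(1)$ As meromorphic functions on the whole of $\Cb^n$,
\begin{equation}\label{eq:main}
Z(s)=\sum_{(F,B)\ \mathrm{admissible}}A_{F,B}(s),
\end{equation}
where, for $\Rep s_j>1$,
\begin{equation}\label{eq:A}
A_{F,B}(s)=\frac1{|\Theta_B|}\sum_{\theta\in\Theta_B}
\sum_{\mu\in F\cap(\Lambda+U)}\chi_\theta(\mu)
\int f(\mu+z)\prod_{b\in B}\frac{e(\theta_bz_b)\,dz_b}{1-e(z_b)}.
\end{equation}
Here $z\in U\otimes\Cb$, the number $\varepsilon>0$ is sufficiently small,
and $z_b$ runs over the positively oriented boundary $\Lc_b$ of the strip
$|\Rep z_b|<\varepsilon^b$.

$(2)$ On the whole of $\Cb^n$ we have
\[
A_{F,B}(s)=\sum_{\theta\in\Theta_B}\sum_DC_D(s)\sum_JM_{\theta,D,J}(s).
\]
The sets $J\subset B$ are those which contain every $b$ with
$\theta_b^D\ne0$ and for which $J\cup Q$ meets every block. The
coefficients are
\[
C_D(s)=c_F\prod_{b\in B}i\delta_b\Biggl(
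\prod_{\substack{j\in E\\ \beta(j)=b}}g_j(i\delta_j+\kappa_j0)
-\prod_{\substack{j\in E\\ \beta(j)=b}}g_j(i\delta_j-\kappa_j0)\Biggr),
\]
where $\pm0$ denotes the limit from the right or the left. The function
$M_{\theta,D,J}$ is the meromorphic continuation of
\begin{equation}\label{eq:M}
\int\Bc_D(u)\prod_{b\in J}\frac{\Gamma(w_b)\zeta(w_b,\theta_b^D)}{(2\pi)^{w_b}}
\prod_{j\in Q}\frac{\Gamma(w_j)\Gamma(s_j-w_j)}
{e^{\pi i\kappa_j\delta_jw_j/2}\,\Gamma(s_j)}\;\zeta_F(s-w,\theta)\,[dw].
\end{equation}
Here $w_j=0$ outside $J\cup Q$, while $u_j=s_j+w_j$ on $E$ and $u_j=w_j$ on
$Q$. One variable in each block is eliminated by \eqref{eq:block}, and
$[dw]$ is the product of the remaining $dw_j/2\pi i$. The paths are the
vertical lines \eqref{eq:lines}, which exist for $s$ in a non-empty convex
open set.
\end{Thm}

\begin{Rem}
If $c_j=e^{-\pi is_j}$, then $g_j(i\pm0)=e^{-\pi is_j/2}$ and
$g_j(-i\pm0)=e^{-\pi is_j/2}e^{\pm\pi is_j}$. When this holds for all
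$j\in E$, we therefore have
\begin{equation}\label{eq:sine}
C_D(s)=c_F\prod_{j\in E}e^{-\pi is_j/2}
\prod_{b\in B}\bigl(-2\delta_b\sin(\pi s_{b,D})\bigr),
\end{equation}
where $s_{b,D}$ is the sum of $\kappa_js_j$ over the $j\in E$ with
$\beta(j)=b$ and $\delta_j=-1$. Thus every term of $S(s,y;I;\Delta)$ is a
product of $r-|I|$ sines and an integral. The integral involves at most
$r-|I|$ Hurwitz zeta functions and one series of rank at most $|I|$.
The case $\Delta=A_2$, $|I|=1$ gives \eqref{eq:On}
(Remark \ref{rem:On}). At integer exponents the integrals become finite
sums (Proposition \ref{prop:int}).
\end{Rem}

\begin{Rem}
The factor $\Bc_D$ is itself a sum of Barnes integrals
(Proposition \ref{prop:beta}). So, as in \eqref{eq:OnA}, the kernels can be
written with gamma functions and elementary factors only. The proof shows
that all singularities lie on hyperplanes $\sum_{j\in S}s_j\in\Zb$ with
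$S\ne\emptyset$. We do not determine which of these occur.
\end{Rem}

Like Onodera, we sum a partial fraction decomposition with complex
exponents. Ours is proved in \S2 by applying Cauchy's formula to a
classical rational identity, of the kind that underlies the generating
functions in \cite{KMTL,KMTP}. The use of bases without broken circuits
comes from \cite{Sz}. The Theorem is proved in \S3, and \S4 contains
special cases. The Appendix supplies the analytic continuation.

\section{Generalized partial fraction decomposition}
We begin with the rational identity.

\begin{Lem}\label{lem:rat}
Let $l_j$ $(j\in P)$ be affine functions on a translate of $U\otimes\Cb$,
with linear parts $\alpha_j$. For a basis $B$, let $x_B$ be the common zero
of the $l_b$, $b\in B$. If $l_j(x_B)\ne0$ whenever $j\in P\setminus B$, then
\[
\prod_{j\in P}\frac1{l_j(x)}
=\sum_B\prod_{j\in P\setminus B}\frac1{l_j(x_B)}\prod_{b\in B}\frac1{l_b(x)}.
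\]
\end{Lem}

\begin{proof}
Suppose that $S\subset P$ contains a basis $B$ and some $j\notin B$. Divide
the identity $l_j-\sum_b\gamma_{jb}l_b=l_j(x_B)$ by $\prod_{k\in S}l_k$.
This expresses $\prod_{k\in S}l_k^{-1}$ through products over smaller sets
which still contain a basis. By induction, the left side of the lemma is a
linear combination of the $\prod_{b\in B}l_b^{-1}$. To find the coefficient
of $B$, multiply by $\prod_{b\in B}l_b$ and let $x\to x_B$.
\end{proof}

Let $\Lambda_B$ be the projection of $\Lambda$ along $U$ onto
$\bigcap_{b\in B}\ker\alpha_b$. It is a lattice on which the $\alpha_j$ take
rational values with bounded denominators. If $\varepsilon$ is small and
$z_b\in\Lc_b$ for all $b\in B$, then for $j\in P$
\begin{equation}\label{eq:size}
\Rep\alpha_j(z)=\gamma_{j\beta(j)}\Rep z_{\beta(j)}\,(1+O(\varepsilon)),
\qquad|\Rep z_{\beta(j)}|=\varepsilon^{\beta(j)}.
\end{equation}
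Consequently
\begin{equation}\label{eq:lower}
|\alpha_j(\mu+z)|\gg_\varepsilon1+|\alpha_j(\mu)|+|\alpha_j(\Imp z)|
\end{equation}
for all $j$, $\mu$ and $z$ occurring in \eqref{eq:A}.

\begin{Lem}\label{lem:pfd}
Let $\Rep s_j>1$ and $\lambda\in\Lambda$. Let $\mu_B$ be the projection of
$\lambda$ to $\Lambda_B$, and let $F_B$ be the face containing $\mu_B$. Then
\[
f(\lambda)=\sum_{B:\ (F_B,B)\ \mathrm{admissible}}\
\int f(\mu_B+z)\prod_{b\in B}\frac{dz_b}{2\pi i\,(\alpha_b(\lambda)-z_b)},
\]
where $z_b$ runs over $\Lc_b$.
\end{Lem}

\begin{proof}
If $\alpha_j(\lambda)=0$ for some $j\notin P$, no pair is admissible and both
sides vanish. Otherwise the factors with $j\notin P$ are constant along $U$,
and we need only treat those with $j\in P$. Closing the two lines of $\Lc_j$
away from the strip, we get
\begin{equation}\label{eq:cauchy}
\frac1{2\pi i}\int_{\Lc_j}\frac{g_j(w)\,dw}{x-w}
=\begin{cases}g_j(x)&(|\Rep x|>\varepsilon^j),\\
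0&(|\Rep x|<\varepsilon^j).\end{cases}
\end{equation}
In particular the integral equals $g_j(x)$ for every integer $x$, including
$x=0$.

Multiply these formulas for $j\in P$, with $x=\alpha_j(\lambda)$ and $w=w_j$.
We apply Lemma \ref{lem:rat} on $\lambda+U\otimes\Cb$ with $l_j=\alpha_j-w_j$.
Here $x_B=\mu_B+z$ with $z_b=w_b$. For $j\in P\setminus B$,
\eqref{eq:size} shows that $|\Rep\alpha_j(x_B)|>\varepsilon^j$ if
$\alpha_j(\mu_B)\ne0$ or $\beta(j)<j$, and that
$|\Rep\alpha_j(x_B)|<\varepsilon^j$ otherwise. So Lemma \ref{lem:rat}
applies, and all denominators are bounded away from zero. Since $g_j$ is
integrable on $\Lc_j$, we may integrate first over the $w_j$ with
$j\notin B$. By \eqref{eq:cauchy}, the result is
$\prod_{j\in P\setminus B}g_j(\alpha_j(x_B))$ if $(F_B,B)$ is admissible,
and zero if not.
\end{proof}

\section{Proof of Theorem}
Write $K_\theta(z)=e(\theta z)/(1-e(z))$. On a vertical line containing no
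integer, this function is bounded uniformly for $0\le\theta\le1$, and
\begin{equation}\label{eq:fourier}
\int_0^1K_\theta(z)e(-m\theta)\,d\theta=\frac1{2\pi i(m-z)}\qquad(m\in\Zb).
\end{equation}
For $j\in P$, let $a_j\in(0,1]$ be the proportion of bases containing $j$.
For $\tau>1$, the product $\prod_{j\in P}(1+|\alpha_j(t)|)^{-\tau a_j}$ is
the geometric mean of the integrable functions
$\prod_{b\in B}(1+|\alpha_b(t)|)^{-\tau}$, so it is integrable on $U$.
The forms $\alpha_j$ with $j\notin P$ span $(V/U)^*$. Hence, by
\eqref{eq:lower}, the expression \eqref{eq:A} converges absolutely and
locally uniformly for
\begin{equation}\label{eq:conv}
\Rep s_j>a_j\quad(j\in P),\qquad\Rep s_j>1\quad(j\notin P).
\end{equation}

We first prove \eqref{eq:main} for $\Rep s_j>1$. Fix $\lambda\in\Lambda$.
With $B$ and $\mu_B$ as in Lemma \ref{lem:pfd}, we claim that
\begin{multline}\label{eq:fibre}
\sum_{l\in\Lambda\cap U}f(\lambda+l)e(y(l))\\
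=\sum_B\frac1{|\Theta_B|}\sum_{\theta\in\Theta_B}\int f(\mu_B+z)
\prod_{b\in B}e(-\theta_b\alpha_b(\lambda))K_{\theta_b}(z_b)\,dz_b.
\end{multline}
Both sides are bounded functions of $y$ on the torus dual to $\Lambda\cap U$.
The map $\theta\mapsto\sum_b\theta_b\alpha_b|_U$ is a covering homomorphism
from $(\Rb/\Zb)^B$ onto this torus, with fibres $\Theta_B$. By
\eqref{eq:fourier}, the Fourier coefficient of the right side at $l$ is the
expression for $f(\lambda+l)$ in Lemma \ref{lem:pfd}. So \eqref{eq:fibre}
holds almost everywhere. By continuity it holds whenever none of the
$\theta_b$ is an integer. For any other $y$, apply it at $y|_U+\tau\phi$ and
let $\tau\downarrow0$. The $\theta_b$ tend to the chosen representatives,
and dominated convergence proves the claim.

Now multiply \eqref{eq:fibre} by $e(y(\lambda))$ and sum over
$\Lambda/(\Lambda\cap U)$. This quotient projects bijectively onto each
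$\Lambda_B$, so we obtain \eqref{eq:main}.

We next continue $A_{F,B}$. Assume at first that all $\Rep s_j$ are large.
By triangulating $F$, we write $F\cap\Lambda_B$ as a finite disjoint union of
sets $\mu_0+\sum_k\Zb_{\ge0}v_k$. Here $\mu_0\in F\cap\Lambda_B$, and the
$v_k\in\overline F\cap\Lambda_B$ are linearly independent. Let
$\chi_\theta(v_k)=e(\vartheta_k)$ with $0\le\vartheta_k<1$. The sum of
$\chi_\theta(\mu)f(\mu+z)$ over such a set is
\begin{equation}\label{eq:lind}
\chi_\theta(\mu_0)\int_{\Rep z'_k=-\varepsilon}
f\Bigl(\mu_0+\sum_kz'_kv_k+z\Bigr)\prod_kK_{\vartheta_k}(z'_k)\,dz'_k,
\end{equation}
with the lines oriented upwards. To see this, move the lines to the right.
For $j\notin E$, the real part of $\kappa_j\alpha_j$ stays positive during
the move. For $j\in E$, the form $\alpha_j$ does not involve $z'$.

Insert \eqref{eq:lind} into \eqref{eq:A} and put
\[
z_b=\sigma_b\varepsilon^bh+i\alpha_b(t),\qquad z'_k=-\varepsilon+it'_k
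\qquad(t\in U,\ \sigma_b=\pm1),
\]
with $h=1$. Then $\prod_bdz_b=|\Theta_B|\prod_b(i\sigma_b)\,dt$, including
orientation. By Cauchy's theorem, the integral over $(t,t')$ for each
$\sigma$ is the same for all $h\in(0,1]$. Its integrand is of the type
treated in the Appendix. Indeed, $K_{\vartheta_k}(z'_k)$ is tame in the sense
defined there, and so is the last factor in
\[
K_{\theta_b}(z_b)=(z_b^{-1}+\sigma_b)\,
\frac{z_bK_{\theta_b}(z_b)}{1+\sigma_bz_b}.
\]
By Lemma \ref{lem:reg}, the integral is meromorphic on $\Cb^n$ and equals the
regularized integral at $h=0$. This completes the proof of (1).

At $h=0$ and $t\in D$, \eqref{eq:size} shows that the factor of $f$ with
index $j\in E$ becomes
$g_j(i\delta_j+\kappa_j\sigma_{\beta(j)}0)\,|\alpha_j(t)|^{-s_j}$.
The sum over $\sigma$ therefore factors over $b\in B$, and we get
\begin{equation}\label{eq:star}
A_{F,B}(s)=\sum_{\theta,D}C_D(s)\int_D^*H_\theta(t)
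\prod_{j\in E}|\alpha_j(t)|^{-s_j}
\prod_{b\in B}\delta_bK_{\theta_b}(i\alpha_b(t))\,dt,
\end{equation}
where
\[
H_\theta(t)=\sum_{\mu\in F\cap\Lambda_B}\chi_\theta(\mu)
\prod_{j\notin E}\bigl(|\alpha_j(\mu)|+i\kappa_j\alpha_j(t)\bigr)^{-s_j}.
\]
The star means that $H_\theta$ is written as in \eqref{eq:lind} and that the
integrals over $(t,t')$ are regularized.

To evaluate \eqref{eq:star} we need the following form of Parseval's
formula. Write $\hat\varphi(w)=\int_0^\infty\varphi(x)x^{w-1}dx$.

\begin{Lem}\label{lem:beta}
The point $(a_j)$ satisfies \eqref{eq:block}. It has a convex open
neighbourhood $\mathcal N\subset(0,2)^P$ with the following properties.

$(1)$ If $u$ satisfies \eqref{eq:block} and $\Rep u\in\mathcal N$, then
$\Bc_D(u)$ converges absolutely.

$(2)$ Let $R\subset P$ meet every block. For $j\in R$, let $\varphi_j$ be
continuous on $(0,\infty)$, and let $\hat\varphi_j(w_j)$ be absolutely
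convergent and integrable on a given vertical line. Put $w_j=0$ outside $R$.
Let $v\in\Cb^P$, and suppose that on these lines $\Rep(v+w)$ lies in
$\mathcal N$ and satisfies \eqref{eq:block}. Then
\[
\int_D\prod_{j\in P}|\alpha_j(t)|^{-v_j}\prod_{j\in R}\varphi_j(|\alpha_j(t)|)\,dt
=\int\Bc_D(v+w)\prod_{j\in R}\hat\varphi_j(w_j)\,[dw],
\]
where $v+w$ is subject to \eqref{eq:block}. Both sides converge absolutely.
\end{Lem}

\begin{proof}
A basis is a union of bases of the blocks, and all the integrals factor over
the blocks. So we may assume $q=1$. Clearly $\sum_ja_j=d$.

(1) Divide $D$ into simplicial cones with coordinates $x_1,\dots,x_d>0$, and
divide each cone by the order of the coordinates. On $x_1>\dots>x_d$, each
$|\alpha_j|$ is comparable to the largest coordinate that it involves.
Put $x_1=1$ and $\xi_k=x_{k+1}/x_k$. The absolute value of the integrand
becomes comparable to
\[
\prod_{k=1}^{d-1}\xi_k^{L_k-1}d\xi_k,\qquad L_k=d-k-\sum_{j\in S_k}\Rep u_j,
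\]
where $S_k$ consists of the forms involving only $x_{k+1},\dots,x_d$.
A basis has at most $d-k$ elements in $S_k$. If every basis had exactly
$d-k$, then $S_k$ and its complement would have ranks $d-k$ and $k$,
contrary to $q=1$. Hence $\sum_{j\in S_k}a_j<d-k$, and $L_k>0$ for $\Rep u$
near $(a_j)$.

(2) Choose $k\in R$, and write $t=xt^0$ with $x>0$ and $|\alpha_k(t^0)|=1$.
Insert the Mellin inversion formula for each $\varphi_j$ with $j\ne k$.
The integral over $x$ is $\hat\varphi_k(w_k)$, with $w_k$ determined by
\eqref{eq:block}. The integral over $t^0$ is $\Bc_D(v+w)$. By (1), the
multiple integral converges absolutely.
\end{proof}

We now prove part (2) of the Theorem. On $D$ we have
\[
\delta_bK_{\theta_b}(i\alpha_b(t))
=\sum_{m\ge0}e^{-2\pi(m+\theta_b^D)|\alpha_b(t)|}.
\]
This equals $\varphi_b(|\alpha_b(t)|)$ if $\theta_b^D\ne0$, and
$1+\varphi_b(|\alpha_b(t)|)$ if $\theta_b^D=0$, where
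\[
\hat\varphi_b(w)=(2\pi)^{-w}\Gamma(w)\zeta(w,\theta_b^D)\qquad(\Rep w>1).
\]
Expand the product over $B$ in \eqref{eq:star}. We obtain one term
$\prod_{b\in J}\varphi_b$ for each $J\subset B$ containing all $b$ with
$\theta_b^D\ne0$. The function $x\varphi_b(x)/(1+x)$ is tame, and the
indicator function of $D$ is a product of tame functions. So each term is
meromorphic on $\Cb^n$ by Lemma \ref{lem:reg}, and may be computed on an open
set of its own.

Suppose that $J\cup Q$ meets every block. In the notation of \eqref{eq:M},
impose \eqref{eq:block} and
\begin{equation}\label{eq:lines}
\Rep u\in\mathcal N,\qquad\Rep w_b>1\quad(b\in J),\qquad
\Rep s_j>3\quad(j\notin E).
\end{equation}
The set of $s$ for which such lines exist is convex and open. It is
non-empty, since we may take $u_j=a_j$ and $w_b=2$.

In the integral over $(t,t')$, a factor with $j\in Q$ is
\[
\ll(1+|\alpha_j(t)|)^{-\Rep s_j}(1+\|t'\|)^{\Rep s_j}.
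\]
The factors with $j\notin P$ together decay like any prescribed power of
$\|t'\|$ once their exponents are large. For such $s$ the integral converges
absolutely by Lemma \ref{lem:beta}. We may therefore drop the star, restore
the sum over $\mu$, and take that sum outside the integral. For $a>0$,
\[
\int_0^\infty\frac{x^{w-1}dx}{(a\pm ix)^{s_j}}
=e^{\mp\pi iw/2}a^{w-s_j}\frac{\Gamma(w)\Gamma(s_j-w)}{\Gamma(s_j)}
\qquad(0<\Rep w<\Rep s_j).
\]
This function and $\hat\varphi_b$ decay exponentially on vertical lines.
Apply Lemma \ref{lem:beta}(2) with $R=J\cup Q$, and then sum over $\mu$
under the integral sign. The result is \eqref{eq:M}. By analytic
continuation, the equality holds wherever the lines \eqref{eq:lines} exist.

It remains to show that the term vanishes if $J\cup Q$ misses some blocks.
Choose an index $k$ in each such block, and insert
\[
1=\frac1{1+x}+\frac x{1+x},\qquad x=|\alpha_k(t)|.
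\]
The two summands are tame. Their Mellin transforms are $\pi/\sin(\pi w_k)$
for $0<\Rep w_k<1$ and $-\pi/\sin(\pi w_k)$ for $-1<\Rep w_k<0$. Each
resulting piece is computed as above on an open set, with $w_k$ determined
by $s$ through \eqref{eq:block}. It equals $\pm\prod_k\pi/\sin(\pi w_k)$
times one and the same integral of the form \eqref{eq:M}. That integral is
holomorphic on the convex set obtained by allowing $-1<\Rep w_k<1$. So the
continuations of the pieces agree up to these signs, and the signs sum to
zero. This finishes the proof of the Theorem. \qed

\section{Application}
We start with two families in which $\Bc_D$ is elementary. In both we take
$y=0$. By the functional equation of the Riemann zeta function,
\begin{equation}\label{eq:psi}
\psi(v):=\Bigl(\cot\frac{\pi v}2-i\Bigr)\zeta(v)
=2e^{-\pi iv/2}(2\pi)^{v-1}\Gamma(1-v)\zeta(1-v).
\end{equation}

Let $r\ge2$. Take variables $s_{jl}=s_{lj}$ for $0\le j<l\le r$, and write
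$s_j=s_{0j}$. For $0\le k\le r$, let $\zeta^{(k)}$ be the sum of
$\prod_{j<l}|x_j-x_l|^{-s_{jl}}$ over the integer vectors, modulo
translation, with
\[
x_1>\dots>x_k>x_0>x_{k+1}>\dots>x_r.
\]
These are zeta functions of type $A_r$ with permuted variables. Omitting
$x_0$ gives the zeta function of type $A_{r-1}$ in the variables $s_{jl}$,
$j,l\ge1$. Let $\zeta_{k,\eta}$ be its value when $s_{jk}$ is replaced by
$s_{jk}+\eta_j$ for each $j\in\{1,\dots,r\}\setminus\{k\}$.

\begin{Prop}\label{prop:Ar}
With $|\eta|=\sum_{j\ne k}\eta_j$, we have for all complex variables
\begin{multline*}
\sum_{k=0}^re^{-\pi i(s_1+\dots+s_k)}\zeta^{(k)}
=\sum_{k=1}^r\sin(\pi s_k)\int
e^{-\pi i(s_1+\dots+s_{k-1}+\eta_{k+1}+\dots+\eta_r)}\\
\times\psi(s_k-|\eta|)\,\zeta_{k,\eta}
\prod_{j\ne k}\frac{\Gamma(s_j+\eta_j)\Gamma(-\eta_j)}{\Gamma(s_j)}
\frac{d\eta_j}{2\pi i}.
\end{multline*}
The $k$-th integral is continued from the region where $\Rep s_{jl}>1$ for
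$j,l\ge1$ and the lines satisfy $-\Rep s_j<\Rep\eta_j<0$ and
$\Rep(s_k-|\eta|)<0$.
\end{Prop}

\begin{proof}
Give $x_0-x_j$ the index $j$ and the weight $e^{-\pi is_j}$. Give $x_j-x_l$
the weight $0$ for $1\le j<l$. Let $U$ be the $x_0$-axis, and let
$\phi=x_0-x_1$. The admissible pairs with $c_F\ne0$ are
$F=\{x_0=x_k,\ x_1>\dots>x_r\}$ and $B=E=\{k\}$. For these,
\[
\theta=0,\qquad c_F=e^{-\pi i(s_1+\dots+s_{k-1})},\qquad
\kappa_j=\sign(j-k)\quad(j\in Q).
\]
By \eqref{eq:sine}, only the negative half-line $D$ contributes. There
$\theta^D_k=1$, $J=B$ and $\Bc_D=1$. In \eqref{eq:M} put $w_j=-\eta_j$ for
$j\ne k$, so that $w_k=1-s_k+|\eta|$, and use \eqref{eq:psi}.
\end{proof}

\begin{Rem}\label{rem:On}
Let $A_\pm$ be the function \eqref{eq:OnA} with $\cot$ replaced by
$\cot\pm i$. Take $r=2$ and $(s_1,s_2,s_{12})=(s,t,u)$, and multiply by
$e^{\pi is}$. Proposition \ref{prop:Ar} becomes
\[
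\zeta(s,t;u)+e^{-\pi it}\zeta(t,u;s)+e^{\pi is}\zeta(u,s;t)
=A_+(s,t;u)+A_-(t,s;u).
\]
Onodera's theorem \eqref{eq:On} is the average of this identity and the one
with $s$ and $t$ interchanged.
\end{Rem}

The second family consists of Mordell--Tornheim sums of arbitrary depth.

\begin{Prop}
Let $r\ge2$, and take $\arg m=\pi$ for $m<0$. On $\Cb^{r+1}$ we have
\begin{multline*}
\sum_{\substack{m_1,\dots,m_r\in\Zb\setminus\{0\}\\ m_1+\dots+m_r>0}}
\frac1{m_1^{s_1}\cdots m_r^{s_r}(m_1+\dots+m_r)^{s_0}}
=\sum_{J\subsetneq\{1,\dots,r\}}
\frac{(-2\pi i)^{r-1-|J|}}{\prod_{j\in J^c}\Gamma(s_j)}\\
\times\int\Gamma(\tau)\zeta(s_0+\tau)
\prod_{j\in J}\sin(\pi s_j)\Gamma(-\eta_j)\psi(s_j-\eta_j)\frac{d\eta_j}{2\pi i}.
\end{multline*}
Here $J^c=\{1,\dots,r\}\setminus J$ and
$\tau=1+\sum_{j\in J^c}(s_j-1)+\sum_{j\in J}\eta_j$. Each integral is
continued from the region where the lines satisfy
$\Rep s_j<\Rep\eta_j<0$, $\Rep\tau>0$ and $\Rep(s_0+\tau)>1$.
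\end{Prop}

\begin{proof}
Take $U=\{\sum m_j=0\}$ and $\phi=\sum jm_j$. In an admissible pair with
$c_F\ne0$, the face $F$ is the positive $m_k$-axis, $Q=\{k\}$, and
$B=E=\{1,\dots,r\}\setminus\{k\}$. By \eqref{eq:sine}, only
$D=\{m_j<0\ (j\ne k)\}$ contributes, with
$C_D=\prod_{j\ne k}2e^{-\pi is_j/2}\sin(\pi s_j)$.

We have $\theta_j^D=1$ for $j>k$ and $\theta_j^D=0$ for $j<k$. So each proper
subset $J$ occurs exactly once, with $k=\max J^c$. Dirichlet's integral gives
$\Bc_D(u)=\prod_{j\ne k}\Gamma(1-u_j)/\Gamma(u_k)$. Put $w_j=1-s_j+\eta_j$ for
$j\in J$. Then $s_k-w_k=\tau$, the series $\zeta_F$ is $\zeta(s_0+\tau)$, and
\[
e^{-\pi iw_k/2}=\prod_{j\in J}e^{\pi i\eta_j/2}
\prod_{j\in J^c\setminus\{k\}}(-ie^{\pi is_j/2}).
\]
Now use \eqref{eq:psi} for $j\in J$, and
$\Gamma(1-s_j)\sin(\pi s_j)=\pi/\Gamma(s_j)$ for $j\in J^c\setminus\{k\}$.
\end{proof}

Outside type $A$, a basis of coroots need not generate the coroot lattice.
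Hurwitz zeta functions then occur in the Theorem even for $y=0$. For the
sum over the full Weyl group they can be avoided.

\begin{Prop}
Let $\Delta$ be a root system of rank $r$, and take $U=V$. There are integers
$n_{B,D,J}$, independent of $s$, such that on $\Cb^n$
\begin{multline*}
S(s,0;\emptyset;\Delta)=e^{-\pi i(s_1+\dots+s_n)/2}
\sum_{B,D,J}n_{B,D,J}\prod_{b\in B}2\sin(\pi s_{b,D})\\
\times\int\Bc_D(s+w)\prod_{j\in J}\frac{\Gamma(w_j)\zeta(w_j)}{(2\pi)^{w_j}}\,[dw].
\end{multline*}
Here $B$ runs over the bases without broken circuits, $D$ over the Weyl
chambers, and $J$ over the linearly independent sets meeting every block.
The integrals are understood as in \eqref{eq:M}, and have dimension at most
$r-1$.
\end{Prop}

\begin{proof}
For a polyhedral cone $C\subset V$ with non-empty interior and dual cone
$C^*$, the rational function $\int_{C^*}e^{-\xi(x)}d\xi$ is additive under
subdivisions of $C$. This is because duality preserves linear relations among
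indicator functions, and the exponential valuation vanishes on cones
containing a line \cite[Chapters 5 and 8]{Ba}. (Related valuations are
applied to Witten zeta functions in \cite{AO}.) Subdividing
$\{\alpha_b\ge0\ (b\in B)\}$ into Weyl chambers, we obtain
\[
|\Theta_B|\prod_{b\in B}\alpha_b^{-1}=\sum_{B'}n_{B'}\prod_{b\in B'}\alpha_b^{-1},
\qquad n_{B'}\in\Zb.
\]
Each $B'$ is a system of simple coroots up to signs, so $|\Theta_{B'}|=1$.

Put $T_B(z)=\sum_{\theta\in\Theta_B}\prod_bK_{\theta_b}(\alpha_b(z))$. As a
function of $y$, it has the Fourier coefficients
$|\Theta_B|\prod_b(2\pi i\,\alpha_b(\lambda-z))^{-1}$. The argument used for
\eqref{eq:fibre} gives $T_B=\sum n_{B'}T_{B'}$ for every $y$. Substitute this
in \eqref{eq:star}, where $H_\theta=1$, and evaluate each term as in \S3.
For $y=0$, the element of $\Theta_{B'}$ has all coordinates in $\{0,1\}$.
Hence only the Riemann zeta function occurs, and \eqref{eq:sine} gives the
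result.
\end{proof}

The function $\Bc_D$ is an Euler--Mellin integral in the sense of \cite{BFP}.
For completeness we write it as a Barnes integral. It factors over the blocks
and is additive in $D$. So it suffices to take $q=1$ and a simplicial cone
$\Sigma\subset D$. Choose coordinates $x_k>0$ on $\Sigma$ with $dt=dx$, and
write $|\alpha_j|=\sum_kn_{jk}x_k$. The pairs $(j,k)$ with $n_{jk}>0$ are the
edges of a bipartite graph $\mathcal G$, which is connected because $q=1$.

\begin{Prop}\label{prop:beta}
If $\sum u_j=d$ and $\Rep u\in\mathcal N$, then
\[
\Bc_\Sigma(u)=\frac1{\prod_j\Gamma(u_j)}
\int\prod_{(j,k)\in\mathcal G}\Gamma(v_{jk})\,n_{jk}^{-v_{jk}}\,[dv].
\]
The variables satisfy $\sum_kv_{jk}=u_j$, $\sum_jv_{jk}=1$ and
$\Rep v_{jk}>0$. Those outside a spanning tree of $\mathcal G$ run over
vertical lines.
\end{Prop}

\begin{proof}
By the proof of Lemma \ref{lem:beta}, the function
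$\prod_kx_k\prod_j|\alpha_j(x)|^{-\Rep u_j}$ tends to zero at the boundary of
the simplex $\sum x_k=1$. At a point where it is maximal, the numbers
$\Rep(u_j)\,n_{jk}x_k/|\alpha_j(x)|$ are suitable real parts for the $v_{jk}$.
With $x_1=1$ we have
\[
\Bc_\Sigma(u)\prod_j\Gamma(u_j)=\int_{X_j,x_k>0}
\prod_{(j,k)\in\mathcal G}e^{-n_{jk}X_jx_k}\prod_jX_j^{u_j-1}dX_j\prod_{k\ge2}dx_k.
\]
For the edges outside the tree, insert
$e^{-X}=\frac1{2\pi i}\int\Gamma(v)X^{-v}dv$. The products $X_jx_k$ along the
tree are unimodular monomial coordinates. Integration over them gives the
remaining gamma factors. All the integrals converge absolutely, since
$\Rep v_{jk}>0$.
\end{proof}

Finally we show how the relation becomes finite at integer points.

\begin{Prop}\label{prop:int}
Let $(F,B)$ be admissible, with $B=\{b_1<\dots<b_d\}$. Suppose that
$s_j\in\Zb$ and $c_j=e^{-\pi is_j}$ for all $j\in E$. Assume one of the
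following:
\begin{enumerate}
\item[(a)] $s_j\ge1$ for $j\in E$, and $s_j\ge2$ if $j$ lies in every basis;
\item[(b)] the forms $\alpha_j|_U$ with $j\in Q$ span $U^*$.
\end{enumerate}
Then, as meromorphic functions of the other variables,
\[
A_{F,B}(s)=c_F\sum_{\theta\in\Theta_B}\sum_kR_{\theta,k}
\prod_{j\in Q}\binom{-s_j}{k_j}\,\zeta_F(s+k,\theta).
\]
Here $k\in\Zb_{\ge0}^Q$ satisfies $\sum_{j\in Q}k_j\le\sum_{j\in E}s_j$, and
\[
R_{\theta,k}=\frac{(2\pi i)^d}{|\Theta_B|}
\Res_{z_{b_1}=0}\cdots\Res_{z_{b_d}=0}
\frac{\prod_{j\in Q}(\kappa_j\alpha_j(z))^{k_j}}{\prod_{j\in E}\alpha_j(z)^{s_j}}
\prod_{b\in B}K_{\theta_b}(z_b).
\]
\end{Prop}

\begin{proof}
Let $\Rep s_j$ be large for $j\notin E$. Then \eqref{eq:A} converges
absolutely near the given integers. This follows from \eqref{eq:conv} in
case (a) and from \eqref{eq:lower} in case (b). The region of absolute
convergence is convex, so \eqref{eq:A} still represents $A_{F,B}$ there.

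Now $g_j(w)=w^{-s_j}$ is rational for $j\in E$. Let $z_{b_d}$ move in its
strip. The forms with $j\notin E$ or $\beta(j)<b_d$ keep a non-zero real
part, and the other forms are multiples of $z_{b_d}$. So the integrand has
no singularity in the strip except a pole at $0$. It tends to zero at
infinity by (a) or (b). The integral over $\Lc_{b_d}$ is therefore $2\pi i$
times the residue. This residue is a finite sum of products of the same kind,
and we repeat the argument for $z_{b_{d-1}},\dots,z_{b_1}$.

Finally, expand the factors with $j\in Q$ by the binomial series. The
iterated residue of a homogeneous rational function vanishes unless its
degree is $-d$. This gives the bound on $k$.
\end{proof}

\begin{Rem}
For $U=V$, case (a) turns \eqref{eq:main} into Szenes' formula \cite{Sz}.
For $S(s,y;I;\Delta)$, it gives finite functional relations for the sums
evaluated in \cite[Theorem 2.3]{KMTP}.

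If $\Delta$ is irreducible and $I\ne\emptyset$, then (b) always holds.
Indeed, $F\ne\{0\}$, so the coroots not vanishing on $F$ span a non-zero
subspace. It is stable under their own reflections, and also under the other
reflections, which fix $F$. Hence it is all of $V^*$. Thus the finite
relations hold for all integer exponents outside the span of $I$, including
zero and negative ones.
\end{Rem}

\appendix
\section{Regularized integrals of products of linear forms}
We use the sector decomposition which goes back to Hepp \cite{He}. Call a
function $\varphi(x,h)$ \emph{tame} if its restrictions to $x>0$ and $x<0$
extend smoothly to $[0,\infty]\times[0,1]$ and $[-\infty,0]\times[0,1]$.
The coordinate at infinity is $1/x$.

Let $l_1,\dots,l_n$ be real linear forms spanning the dual of $\Rb^m$, and
let $E\subset\{1,\dots,n\}$. Let $p_j,p'_j$ be real numbers. Assume that
$p_j=0<p'_j$ and $l_j\ne0$ for $j\in E$, and that $p_j>|p'_j|$ for
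$j\notin E$. Let $G(t,h)$ be a finite linear combination, with coefficients
entire in $s$, of products
\begin{equation}\label{eq:G}
\prod_{j=1}^n(p_j+p'_jh+il_j(t))^{-s_j-k_j}\prod_\nu\varphi_\nu(l'_\nu(t),h).
\end{equation}
Here $k_j\in\Zb_{\ge0}$, the $\varphi_\nu$ are finitely many tame functions,
and the $l'_\nu$ are non-zero real linear forms.

Fix a subdivision of $\Rb^m$ into simplicial cones on which none of the forms
changes sign. (In \S3, one subdivision serves for all integrands on the same
space.) On a cone with coordinates $x_1,\dots,x_m>0$, a \emph{sector} is given
by an ordering of the numbers $1,x_1,\dots,x_m$. Each gap between two
consecutive numbers has a ratio $\xi_k\in(0,1)$, and these ratios identify the
sector with $(0,1)^m$. Form the sum over all sectors of
$\int G(t,0)(\xi_1\cdots\xi_m)^\rho dt$, for large $\Rep\rho$. We define
$\int^*G(t,0)\,dt$ to be the value of its continuation at $\rho=0$. This is
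linear in $G$.

\begin{Lem}\label{lem:reg}
$(1)$ The function $\int^*G(t,0)\,dt$ is meromorphic on $\Cb^n$. It is
holomorphic outside the hyperplanes $\sum_{j\in S}s_j\in\Zb$
$(S\ne\emptyset)$. Outside them, it equals the ordinary integral whenever
that converges absolutely.

$(2)$ Suppose that, for $\Rep s_j>m$, the integral $\int_{\Rb^m}G(t,h)\,dt$ is
independent of $h\in(0,1]$. Then it equals $\int^*G(t,0)\,dt$.
\end{Lem}

\begin{proof}
Let $\Psi$ be smooth on a closed unit cube and holomorphic in some parameters.
Integration by parts shows that
\begin{equation}\label{eq:cube}
\int\Psi(\xi)\prod_k\xi_k^{L_k-1}d\xi_k
\end{equation}
continues meromorphically, with poles only where some $L_k\in\Zb_{\le0}$.
Its residue at $L_k=0$ is the integral over the other variables with
$\xi_k=0$.

(1) Consider one product \eqref{eq:G} on a sector, with $h=0$. Let $X_j$ be
the largest of the variables in $l_j$, where the number $1$ also competes if
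$j\notin E$. Then $(p_j+il_j)/X_j$ is a polynomial in $\xi$. On the closed
cube it has non-negative real part and no zero. Each tame factor is smooth on
the closed cube, because either $l'_\nu$ or $1/l'_\nu$ is. So we obtain an
integral \eqref{eq:cube}, whose exponents are $\rho$ plus the following
numbers.
\begin{itemize}
\item For a gap above $1$, $L=\sum_{j\in S}(s_j+k_j)-N$. Here $N$ variables
lie above the gap, and $S$ consists of the $j$ for which $l_j$ involves one
of them. Since the $l_j$ span, $S\ne\emptyset$.
\item For a gap below $1$, $L=N-\sum_{j\in S}(s_j+k_j)$. Here $N\ge1$
variables lie below the gap, and $S$ consists of the $j\in E$ for which $l_j$
involves no other variable.
\end{itemize}
Outside the stated hyperplanes, no $L$ is a non-positive integer. This proves
the first two assertions. The third follows by dominated convergence as
$\rho\downarrow0$.

(2) Let $I(s)$ be the common value of the integrals. Then
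\[
\frac{I(s)}\omega=\int_0^1\int_{\Rb^m}G(t,h)\,h^{\omega-1}\,dt\,dh
\]
for large $\Rep\omega$. Decompose the right side by the orderings of
$1,h,x_1,\dots,x_m$. The argument of (1) applies, with $h$ also competing in
the definition of $X_j$, and gives integrals \eqref{eq:cube}. A gap above $1$
has the same exponent as before. A gap between $h$ and $1$ has the exponent
$\omega+N-\sum_{j\in S}(s_j+k_j)$, where $N\ge0$ counts the $x_k$ below it.
A gap below $h$ has the exponent $N\ge1$. All these have positive real part
when $\Rep s_j>m$ and $\Rep\omega$ is large, so the double integral converges
absolutely.

Take $s$ outside the stated hyperplanes, and compare residues at $\omega=0$.
A pole can only come from a gap with $N=0$, that is, from a sector in which
$h$ is the smallest number. For this gap $S=\emptyset$, and the exponent is
$\omega$. The residue is then obtained by putting $h=0$, and it is the
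contribution of the corresponding sector to $\int^*G(t,0)\,dt$. Summing over
the sectors proves (2).
\end{proof}

\end{document}
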